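\documentclass[11pt]{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\Input}{\item[\textbf{Input:}]}
\newcommand{\Output}{\item[\textbf{Output:}]}
\newcommand{\bt}{\textnormal{\textsc{BlockTours}}}
\newcommand{\apsp}{\textup{Min-APSP}}
\newcommand{\mapsp}{\textup{Min-$m$-APSP}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\lp}{\operatorname{lp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\term}[1]{\textbf{\boldmath #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Arc-disjoint Tours of Minimum Weight:\\
A Constant-Factor Approximation for the\\
Asymmetric Peripatetic Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The peripatetic salesman problem asks for $m$ Hamiltonian cycles of minimum
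  total weight no two of which share an arc. We study this problem in complete
  directed graphs whose weights satisfy the triangle inequality. The number $m$
  is part of the input and may be as large as $n-1$, where $n$ is the number of
  vertices.

  We give the first approximation algorithm whose ratio depends neither on $m$
  nor on $n$. Every $\alpha$-approximation for the asymmetric traveling salesman
  problem (ATSP) yields a ratio of $14\alpha+120$, which is at most $330$ with
  known algorithms. Conversely, for every $m$, the problem is at least as hard
  to approximate as the ATSP.

  The analysis uses only two lower bounds: $m$ times the weight of an optimal
  tour, and the weight of a lightest $m$-regular spanning subgraph. As a
  consequence, the natural linear programming relaxation has a constant
  integrality ratio.
\end{abstract}

\begin{quote}\small
\textbf{ACM Computing Classification:} F.2.2, G.2.2.
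\end{quote}

\section{Introduction}
\label{sec:intro}

A peripatetic salesman visits all vertices of a graph $m$ times, by $m$
Hamiltonian cycles, and never uses the same connection twice. Krarup introduced
the problem of minimizing the total weight of these tours in
1975~\cite{Krarup}. It models patrols that have to vary their route and ring
networks that have to survive the failure of links. It is also the weighted
counterpart of a classical topic of graph theory, the decomposition of graphs
into Hamiltonian cycles.

The problem has two obvious relaxations. If the tours need not be disjoint, then
we can repeat one optimal tour $m$ times. If they need not be connected, then we
are looking for an $m$-regular spanning subgraph, and a lightest one can be found
in polynomial time. Each relaxation on its own can be arbitrarily weak.

It is tempting to combine them by splitting a regular subgraph into cycle covers
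and patching each cover into a tour. But the arcs needed for patching may belong
to other covers, and there need not be any spare arcs nearby: if the graph
consists of distant clusters of about $m$ vertices, then every good solution uses
almost all arcs inside the clusters. Asymmetric weights make matters worse, since
a conflict cannot be resolved by swapping two neighbors on a tour or by reversing
a path. One can instead walk along a single good tour with step sizes
$1,\ldots,m$. This produces disjoint tours if the number of vertices is prime,
but it only gives a ratio of $O(m)$.

Our aim is to show that the two relaxations together determine the optimum up to
an absolute constant, and that tours of this weight can be computed efficiently.

\subsection{Preliminaries}
\label{ssec:prelim}

Let $G=(V,E)$ be the complete directed graph on $n\ge 2$ vertices, without loops.
The arcs $(u,v)$ and $(v,u)$ are different. We are given non-negative rational
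weights with $w(u,v)\le w(u,x)+w(x,v)$ for all $u,x,v\in V$, where we set
$w(v,v)=0$. The weight of a set or multiset of arcs is the sum of the weights of
its elements.

A \term{tour} is a directed Hamiltonian cycle. An \term{$m$-factor} is a set of
arcs that contains exactly $m$ arcs into and $m$ arcs out of every vertex. A
$1$-factor is also called a \term{cycle cover}. By K\H{o}nig's theorem, every
regular bipartite graph can be split into perfect matchings, and this takes
polynomial time~\cite{Schrijver}. In particular, every $m$-factor splits into $m$
cycle covers.

\term{\apsp} is the following problem: given $G$, $w$, and $m\ge1$, find $m$
pairwise arc-disjoint tours of minimum total weight. \term{\mapsp} is the same
problem for a fixed $m$. Thus, the case $m=1$ is the ATSP. Feasibility is settled
by the following theorem, which is due to Walecki for odd $n$
(see~\cite{Alspach}) and to Tillson~\cite{Tillson} for even $n$. Both
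constructions are explicit and can be carried out in polynomial time.

\begin{theorem}[Walecki, Tillson]
\label{thm:tillson}
  If $n\notin\{4,6\}$, then $E$ can be partitioned into $n-1$ tours.
\end{theorem}

Hence, for $n\notin\{4,6\}$, an instance is feasible if and only if $m\le n-1$.
The two remaining values of $n$ can be handled by exhaustive search. From now on,
all instances are feasible.

We write $\opt$ for the weight of an optimal solution, $\tau$ for the weight of a
lightest tour, and $\varphi$ for the weight of a lightest $m$-factor. Then
\begin{equation}
\label{eq:lower}
  \opt\ge m\tau \qquad\text{and}\qquad \opt\ge\varphi .
\end{equation}
Skipping vertices of a cycle does not increase its weight. Applied to an optimal
tour, this shows that
\begin{equation}
\label{eq:round}
  w(u,v)+w(v,u)\le\tau \qquad\text{for all } u,v\in V.
\end{equation}
For a real number $r$, let $r^+=\max\{r,0\}$.

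\subsection{Previous Results}
\label{ssec:previous}

\paragraph{Undirected Tours.}
Exact algorithms for the undirected problem have been developed, for instance, by
Duchenne, Laporte, and Semet~\cite{Duchenne}. Work on approximation in the metric
case has concentrated on $m=2$, where ratios of $9/4$ and $2$ are
known~\cite{AgeevPyatkin,DellaCroce}. De Berg, L\'opez Mart\'inez, and
Spieksma~\cite{deBerg} compared the heavier of two edge-disjoint tours with a
single optimal tour and showed that the worst-case ratio is $2$. For the weaker
task of finding a $k$-regular $k$-edge-connected spanning subgraph, Chan et
al.~\cite{Chan} obtained a constant ratio for all $k$.

\paragraph{Directed Tours.}
The first constant-factor approximation for the ATSP is due to Svensson,
Tarnawski, and V\'egh~\cite{STV}. The ratio was improved by Traub and
Vygen~\cite{TraubVygen}, by Vygen~\cite{Vygen}, and recently by Hajiaghayi and
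Yun~\cite{HY}. We use Vygen's result in the following form: a tour whose weight
is at most $15$ times the value of the subtour relaxation can be computed in
polynomial time. Cornelissen et al.~\cite{Cornelissen} turned any
$\alpha$-approximation for the ATSP into an $(\alpha+1)$-approximation for
connected $m$-factors. Their factors need not contain even one tour.

For arc-disjoint tours of \emph{maximum} weight, there is a $2/3$-approximation
for $m=2$~\cite{GZS} and an asymptotic $2/3$-approximation for larger
$m$~\cite{GT}. For \apsp, we are not aware of any published guarantee. In
particular, to our knowledge it was open whether a ratio independent of $m$ can
be achieved.

\paragraph{Hamiltonian Decompositions.}
Ng~\cite{Ng} and Lacaze-Masmonteil~\cite{Lacaze} decomposed lexicographic
products of directed graphs into Hamiltonian cycles. Lifting a cycle to such a
product by means of a Latin square is a standard device in this area, and we use
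a variant of it. Their results assume that the base graph has a Hamiltonian
decomposition itself, which we cannot assume. We also use a result on rainbow
matchings by Aharoni, Charbit, and Howard~\cite{ACH}.

\subsection{New Results}
\label{ssec:new}

We present a polynomial-time algorithm for \apsp\ that calls an
$\alpha$-approximation for the ATSP once and achieves a ratio of $14\alpha+120$
for all $m$ (Section~\ref{ssec:algo}). For $\alpha=15$, the ratio is $330$. If
$n>240$ and $m\le 11n/20$, then the guarantee is even additive: the output weighs
at most $\varphi+O(m\tau)$.

The algorithm avoids patching altogether. It cuts a good tour into blocks of
eight vertices in two interlaced ways. We show that almost any matching of the
first kind of blocks to the second yields eight disjoint tours
(Section~\ref{ssec:blocks}). This reduces the problem to a minimum-cost flow
problem, whose value we bound by duality (Section~\ref{ssec:cells}). The at most
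seven vertices that do not fit into blocks are inserted afterwards
(Section~\ref{ssec:insert}).

In the other direction, \mapsp\ is at least as hard to approximate as the ATSP
for every $m$ (Section~\ref{ssec:hard}). Thus, the best ratios for \apsp\ and for
the ATSP agree up to a constant factor. Finally, we bound the integrality ratio
of the natural relaxation, and we obtain a constant-factor approximation for
$m$-arc-connected $m$-factors (Section~\ref{ssec:remarks}).

\section{Approximability of \apsp}
\label{sec:approx}

In Sections~\ref{ssec:blocks} to~\ref{ssec:insert}, we assume that
\begin{equation}
\label{eq:main}
  n>240 \qquad\text{and}\qquad m\le \tfrac{11}{20}\,n .
\end{equation}
All other instances are easy and are treated in Section~\ref{ssec:algo}. Let
\[
  N=\lfloor n/8\rfloor,\qquad k=m/8,\qquad d=\max\{2,\lceil k\rceil\}.
\]
From~\eqref{eq:main}, we get $n-7m/4\ge 3n/80>9$, as well as $N\ge30$ and
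$N-\lceil k\rceil\ge(n-m-14)/8>11$. Therefore,
\begin{equation}
\label{eq:sizes}
  8N\ge 7m/4 \qquad\text{and}\qquad N\ge d+5 .
\end{equation}

\subsection{Decomposing Blocks into Tours}
\label{ssec:blocks}

Let $T$ be any tour of $G$, and let $U\subseteq V$ be any set of $8N$ vertices.
Skipping the at most seven vertices outside $U$ turns $T$ into a tour $T_U$ of
$U$ with $w(T_U)\le w(T)$. We identify $U$ with $\ZZ_{8N}$ such that $T_U$
consists of the arcs $(u,u+1)$.

For $j\in\ZZ_{2N}$, let $Q_j=\{4j,\ldots,4j+3\}$. For $p,q\in\ZZ_N$, we define
the \term{tail block} $X_p$ and the \term{head block} $Y_q$ by
\begin{align*}
  X_p&=Q_{2p}\cup Q_{2p+1}=\{8p,\ldots,8p+7\},\\
  Y_q&=Q_{2q+1}\cup Q_{2q+2}=\{8q+4,\ldots,8q+11\}.
\end{align*}
The tail blocks partition $U$, and so do the head blocks.

We call a pair $(p,q)$ a \term{cell} and think of it as a position in an
$N\times N$ matrix. The cell $(p,q)$ stands for the $64$ pairs in
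$X_p\times Y_q$, and different cells stand for disjoint sets of pairs. The blocks
$X_p$ and $Y_q$ intersect only if $q\in\{p,p-1\}$. We call these cells
\term{forbidden} and denote the set of forbidden cells by $F$. Every row and
every column contains exactly two of them. All other cells consist of arcs of
$G$.

The reason for shifting the head blocks against the tail blocks is that
connectivity then holds however we match them.

\begin{lemma}
\label{lem:decompose}
  Let $\pi$ be a permutation of $\ZZ_N$ with $(p,\pi(p))\notin F$ for all $p$.
  Then the arc set $E_\pi=\bigcup_p X_p\times Y_{\pi(p)}$ can be partitioned into
  eight tours of $U$ in polynomial time.
\end{lemma}

\begin{proof}
  Let $H$ be the directed graph on $\ZZ_{2N}$ that has, for every $p$, the four
  arcs from $\{2p,2p+1\}$ to $\{2\pi(p)+1,2\pi(p)+2\}$. Then $E_\pi$ is the union
  of the sets $Q_j\times Q_{j'}$ over all arcs $(j,j')$ of $H$. The graph $H$ has
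  no loops, and all its indegrees and outdegrees are two. The nodes $2p$ and
  $2p+1$ have a common successor, and the nodes $2q+1$ and $2q+2$ have a common
  predecessor. Hence, $H$ is connected and therefore Eulerian.

  The undirected graph underlying $H$ is connected, has maximum degree at most
  four, and is not $K_5$. By Brooks' theorem, it has a proper coloring with four
  colors, which can be found in polynomial time~\cite{Lovasz}. We take the colors
  from the field $\FF_4=\{0,1,\omega,\omega+1\}$ and denote the color of $j$ by
  $\kappa(j)$. We also identify every $Q_j$ with $\{j\}\times\FF_4$.

  Let $h_0,\ldots,h_{\ell-1}$ with $\ell=4N$ be the sequence of nodes along an
  Eulerian circuit of $H$. Every node occurs twice. Let $o_i=0$ if $h_i$ is the
  first occurrence of its node, and let $o_i=\omega$ otherwise. We traverse the
  circuit a second time by setting $h_{i+\ell}=h_i$ and $o_{i+\ell}=o_i+1$ for
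  $0\le i<\ell$. Now every node occurs four times, with four different values of
  $o_i$. Thus, for all $\lambda,\mu\in\FF_4$, the cyclic sequence
  \[
    C(\lambda,\mu)=
    \bigl(\,(h_i,\ o_i+\lambda\kappa(h_i)+\mu)\,\bigr)_{i\in\ZZ_{2\ell}}
  \]
  contains every vertex of $U$ exactly once. It is a tour within $E_\pi$. Since
  $\FF_4$ has characteristic two, $C(\lambda,\mu+1)$ is $C(\lambda,\mu)$ shifted
  by $\ell$ positions. So all these tours are among the eight tours with
  $\mu\in\{0,\omega\}$.

  Every arc of $E_\pi$ leads from $(h_i,r)$ to $(h_{i+1},r')$ for some $i$ and
  some $r,r'\in\FF_4$. Since $\kappa(h_i)\ne\kappa(h_{i+1})$, the equations
  \[
    o_i+\lambda\kappa(h_i)+\mu=r,\qquad
    o_{i+1}+\lambda\kappa(h_{i+1})+\mu=r'
  \]
  have a solution $(\lambda,\mu)$. Hence, the eight tours cover $E_\pi$. They
  have $8N$ arcs each, and $|E_\pi|=64N$. Therefore, they are pairwise disjoint.
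\end{proof}

A \term{selection} is a set of cells outside $F$ that contains exactly $d$ cells
of every row and of every column. Selections exist since the cells outside $F$
form an $(N-2)$-regular bipartite graph and $d\le N-2$. Every selection splits
into $d$ permutations. By Lemma~\ref{lem:decompose}, its arcs therefore split
into $8d\ge m$ arc-disjoint tours of $U$.

\subsection{Choosing the Cells}
\label{ssec:cells}

Let $x_p=8p+7$ be the last vertex of $X_p$, and let $y_q=8q+4$ be the first
vertex of $Y_q$. The \term{cost} of a cell is
\[
  c(p,q)=w(x_p,y_q).
\]
For a set $B$ of cells and a matrix $z$, we write $c(B)=\sum_{(p,q)\in B}c(p,q)$
and $c(z)=\sum_{p,q}z(p,q)\,c(p,q)$, and similarly for other matrices in place of
$c$. From now on, let $B$ be a selection of minimum cost. It can be computed by a
minimum-cost flow algorithm.

We compare $B$ with a lightest $m$-factor of $G$. The first step is to turn this
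factor into a fractional matrix. We may only move forward along $T_U$, so we use
the shifted blocks
\[
  X'_p=X_p+7=\{x_p,\ldots,x_p+7\},\qquad
  Y'_q=Y_q-7=\{y_q-7,\ldots,y_q\}.
\]
These again form two partitions of $U$. The detours that we need are measured by
\begin{align*}
  \Delta &=\sum_p\sum_{u\in X_p}w(u,x_p)+\sum_q\sum_{v\in Y_q}w(y_q,v),\\
  \Delta'&=\sum_p\sum_{u\in X'_p}w(x_p,u)+\sum_q\sum_{v\in Y'_q}w(v,y_q).
\end{align*}
For $u\in X_p$, the path of $T_U$ from $u$ to $u+7$ contains $x_p$. Its weight is
thus at least $w(u,x_p)+w(x_p,u+7)$. Likewise, for $v\in Y_q$, the path from
$v-7$ to $v$ weighs at least $w(v-7,y_q)+w(y_q,v)$. Each arc of $T_U$ lies on
seven paths of either kind, which gives
\begin{equation}
\label{eq:detour}
  \Delta+\Delta'\le14\,w(T).
\end{equation}

\begin{lemma}
\label{lem:fractional}
  There is a non-negative $N\times N$ matrix $z$ all of whose row and column sums
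  are $k$ such that $64\,c(z)\le\varphi+m\Delta'$ and
  $\sum_p (z(p,q)-1)^+\le1$ for every column $q$.
\end{lemma}

\begin{proof}
  Let $D$ be an $m$-factor of weight $\varphi$. We split $D$ into $m$ cycle covers
  and skip the vertices outside $U$ in each of them. Cycles that avoid $U$
  disappear, and cycles with just one vertex in $U$ become loops. This yields a
  multiset $D'$ of arcs and loops on $U$ with $w(D')\le\varphi$ in which every
  vertex has indegree and outdegree $m$. Let $64\,z(p,q)$ be the number of
  elements of $D'$ in $X'_p\times Y'_q$. All row and column sums of $z$ are
  $8m/64=k$.

  For $(u,v)\in X'_p\times Y'_q$, we have
  $c(p,q)\le w(x_p,u)+w(u,v)+w(v,y_q)$. Summing this over $D'$ gives the bound on
  $c(z)$.

  Every element of $D'$ is either an arc of $D$ or a shortcut. The arcs of $D$
  are distinct, so they contribute at most $1$ to each entry of $z$. The
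  shortcuts that end in a vertex $v$ replace paths whose last arcs are distinct
  arcs of $D$ from $V\setminus U$ to $v$. There are at most seven such arcs.
  Hence, the shortcuts contribute at most $56/64$ to each column of $z$.
\end{proof}

The matrix $z$ may use forbidden cells, it may exceed $1$, and its row sums are
$k$ rather than $d$. All three defects are bounded by a constant per column. To
see what they cost, we consider the linear program that minimizes $c(\xi)$ over
all matrices $\xi$ with entries in $[0,1]$ that vanish on $F$ and have row and
column sums $d$. This is a transportation problem, so its vertices are integral
and $B$ is an optimal solution. By complementary slackness, there are numbers
$a_p$ and $b_q$ such that $g(p,q)=a_p+b_q-c(p,q)$ satisfies
\begin{equation}
\label{eq:slack}
  g\ge0 \text{ on } B \qquad\text{and}\qquad g\le0 \text{ outside } B\cup F.
\end{equation}
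Let $\gamma_q=\max_p g(p,q)$, where the maximum includes the forbidden cells.
Since every column meets $B$, we have $\gamma_q\ge0$. The next lemma is the main
estimate. Its bound does not depend on $N$.

\begin{lemma}
\label{lem:prices}
  We have $\sum_q\gamma_q\le2(d+2)\,\tau$.
\end{lemma}

\begin{proof}
  An optimal tour of $G$ visits the vertices $x_p$ in some cyclic order. We order
  the rows accordingly and write $p^-$ for the predecessor of row $p$. Let
  $t_p=w(x_{p^-},x_p)$. Then $\sum_p t_p\le\tau$, and
  $c(p^-,q)\le c(p,q)+t_p$ for all $p$ and $q$.

  By~\eqref{eq:slack}, each row of $g$ has at most $d+2$ positive entries. Let
  $\theta_p\le0$ be the entry of rank $d+3$ in row $p$, where the entries are
  sorted in non-increasing order. Let
  \[
    f(p,q)=g(p,q)-\theta_p\ge g(p,q).
  \]
  In each row of $f$, the entry of rank $d+3$ is $0$. In particular, each row of
  $f$ has at most $d+2$ positive entries. Moreover, by~\eqref{eq:slack}, no entry
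  of $f$ outside $B\cup F$ exceeds an entry in $B$ of the same row.

  Let $\sigma_p=t_p+(a_p-\theta_p)-(a_{p^-}-\theta_{p^-})$. Then
  $\sum_p\sigma_p=\sum_p t_p\le\tau$ and
  \begin{equation}
  \label{eq:step}
    f(p,q)\le f(p^-,q)+\sigma_p \qquad\text{for all } p \text{ and } q.
  \end{equation}
  An entrywise inequality between two rows carries over to their entries of rank
  $d+3$. These are both $0$, so $\sigma_p\ge0$. By following the cyclic order of
  the rows, we conclude from~\eqref{eq:step} that any two entries in the same
  column of $f$ differ by at most $\tau$.

  We claim that every column of $f$ contains an entry of at most $\tau$. Suppose
  that all entries of some column exceed $\tau$. Since $N>d+2$, this column
  contains a cell outside $B\cup F$. In the row of this cell, the $d$ entries in
  $B$ exceed $\tau$ as well. So there is a set $S$ of $d+1$ columns each of which
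  contains an entry greater than $\tau$. All entries in these columns are
  positive.

  Consider any row. If all its non-forbidden cells in the columns of $S$ belong
  to $B$, then it has at least $d-1$ cells of $B$ in these columns. Otherwise, it
  has a positive entry outside $B\cup F$, so all its $d$ entries in $B$ are
  positive. The row has at most one positive entry outside the columns of $S$, so
  again at least $d-1$ of its cells in $B$ lie in these columns. On the other
  hand, every column contains exactly $d$ cells of $B$. Thus,
  $N(d-1)\le d(d+1)$. This is impossible since $N\ge d+5$ and $d\ge2$, and the
  claim follows.

  Let $\beta_q=\min_p f(p,q)^+$. By the claim, $\beta_q\le\tau$. Furthermore,
  $\beta_q>0$ holds for at most $d+2$ columns. In column $q$, we follow the cyclic
  order from a smallest to a largest entry. By~\eqref{eq:step}, the value
  $f(\cdot,q)^+$ grows by at most $\sigma_p$ when we enter row $p$, and it does
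  not grow at all if $f(p,q)\le0$. Hence,
  \[
    \gamma_q\le\max_p f(p,q)^+\le\beta_q+\sum_{p:\,f(p,q)>0}\sigma_p .
  \]
  In the sum over all $q$, every $\sigma_p$ occurs at most $d+2$ times. Therefore,
  $\sum_q\gamma_q\le(d+2)\tau+(d+2)\tau$.
\end{proof}

We can now bound the weight of the tours obtained from $B$.

\begin{lemma}
\label{lem:weight}
  The $m$ lightest of the $8d$ tours obtained from $B$ have a total weight of at
  most $\varphi+14\,m\,w(T)+112\,m\tau$.
\end{lemma}

\begin{proof}
  For $(u,v)\in X_p\times Y_q$, we have
  $w(u,v)\le w(u,x_p)+c(p,q)+w(y_q,v)$. Thus, all $8d$ tours together weigh at
  most $64\,c(B)+8d\Delta$. The total weight $W$ of the $m$ lightest ones
  satisfies
  \begin{equation}
  \label{eq:W}
    W\le 64\cdot\frac kd\cdot c(B)+m\Delta .
  \end{equation}

  Let $z$ be the matrix from Lemma~\ref{lem:fractional}. It has the same row and
  column sums as $k/d$ times the incidence matrix of $B$. So the numbers $a_p$
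  and $b_q$ cancel, and
  \begin{equation}
  \label{eq:diff}
    \frac kd\cdot c(B)-c(z)=g(z)-\frac kd\cdot g(B).
  \end{equation}
  Fix a column $q$, and let $g_q$ be the sum of its $d$ entries of $g$ in $B$.
  Then $0\le g_q\le d\gamma_q$. The column contributes
  $\sum_p z(p,q)g(p,q)-\frac kd\,g_q$ to the right-hand side of~\eqref{eq:diff}.
  This is at most $k\gamma_q$. It is also at most $(d-k+3)\gamma_q$: by
  \eqref{eq:slack}, and since the column has two forbidden cells,
  \[
    \sum_p z(p,q)g(p,q)
    \le\sum_p g(p,q)^+ +\gamma_q\sum_p (z(p,q)-1)^+
    \le g_q+2\gamma_q+\gamma_q ,
  \]
  and we have $(1-\frac kd)g_q\le(d-k)\gamma_q$.

  Using Lemma~\ref{lem:prices} and $128k=16m$, we obtain
  \[
    64\left(\frac kd\cdot c(B)-c(z)\right)
    \le 16\,m\tau\cdot(d+2)\cdot\min\left\{1,\frac{d-k+3}{k}\right\}.
  \]
  If $k\le5$, then $d+2\le7$. If $k>5$, then $d<k+1$, and so
  $(d+2)(d-k+3)/k<4(k+3)/k<7$. In both cases, the right-hand side is at most
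  $112\,m\tau$. Together with~\eqref{eq:W} and Lemma~\ref{lem:fractional}, this
  gives $W\le\varphi+m(\Delta+\Delta')+112\,m\tau$. The lemma follows
  from~\eqref{eq:detour}.
\end{proof}

\subsection{Inserting the Remaining Vertices}
\label{ssec:insert}

To insert a vertex $x$, we replace one arc $(u_i,v_i)$ of the $i$th tour by
$(u_i,x)$ and $(x,v_i)$, for every $i$. The tours stay arc-disjoint if the $u_i$
are distinct and the $v_i$ are distinct. So we need a rainbow matching. Its
existence under the following condition is a special case of a theorem of
Aharoni, Charbit, and Howard~\cite{ACH}. We include an exchange argument for this
case because we need a polynomial-time algorithm.

\begin{lemma}
\label{lem:rainbow}
  Given $m$ tours on a common set of $\nu\ge7m/4$ vertices, we can choose in
  polynomial time one arc of each tour such that the chosen arcs have distinct
  tails and distinct heads.
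\end{lemma}

\begin{proof}
  We view the tours as perfect matchings between $\nu$ tails and $\nu$ heads. Let
  $M$ be a matching of $r<m$ edges taken from distinct tours. For $e\in M$, let
  $P_e$ be the tour from which $e$ was taken, and let $P$ be a tour not yet used.
  A tail or head is \emph{free} if $M$ does not cover it. There are $\nu-r$ free
  tails and $\nu-r$ free heads. We show how to enlarge $M$.

  If $P$ has an edge with two free ends, we add it. Otherwise, $P$ matches the
  tails of $\nu-r$ edges of $M$ to free heads, and it matches the heads of
  $\nu-r$ edges of $M$ to free tails. Let $S$ be the set of edges of $M$ that
  have both properties. Then $|S|\ge2\nu-3r>0$. For $e\in S$, let $v_e$ be the
  free head to which $P$ matches the tail of $e$.

  Suppose that, for some $e\in S$, the tour $P_e$ has two edges all of whose ends
  are free. One of them avoids $v_e$. We replace $e$ by this edge and by the edge
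  of $P$ at $v_e$. So we may assume that, for every $e\in S$, the tour $P_e$
  matches at least $\nu-r-1$ free heads to covered tails and at least $\nu-r-1$
  free tails to covered heads.

  We look for a pair $(e,e')\in S\times S$ such that
  \begin{itemize}
    \item[(a)] $P_e$ matches the tail of $e'$ to a free head other than $v_e$,
      and
    \item[(b)] $P_{e'}$ matches the head of $e$ to a free tail.
  \end{itemize}
  For a fixed $e$, condition~(a) fails for at most $r-(\nu-r-2)$ edges $e'$. For
  a fixed $e'$, condition~(b) fails for at most $r-(\nu-r-1)$ edges $e$. Thus, at
  most $|S|\cdot(4r-2\nu+3)$ pairs fail. Since $4\nu\ge7m>7r+3$, we have
  $4r-2\nu+3<2\nu-3r\le|S|$. So some pair satisfies both conditions. It has
  $e\ne e'$ because $P_e$ matches the tail of $e$ to a covered head. We replace
  $e$ and $e'$ by the two edges from (a) and (b) and the edge of $P$ at $v_e$.

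  In every case, $M$ grows by one edge, and its edges still come from distinct
  tours. Starting from $M=\emptyset$, we are done after $m$ steps.
\end{proof}

By~\eqref{eq:sizes}, the lemma applies to our tours of $U$, and it continues to
apply as vertices are added. By the triangle inequality and~\eqref{eq:round},
inserting $x$ increases the weight of the $i$th tour by
\begin{equation}
\label{eq:insert}
  w(u_i,x)+w(x,v_i)-w(u_i,v_i)\le w(u_i,x)+w(x,u_i)\le\tau .
\end{equation}

\subsection{An Approximation Algorithm for \apsp}
\label{ssec:algo}

It remains to deal with the instances that violate~\eqref{eq:main}. For them, an
arbitrary decomposition of $G$ into tours is good enough.

\begin{lemma}
\label{lem:dense}
  Consider any partition of $E$ into $n-1$ tours. The $m$ lightest of them have a
  total weight of at most $120\,m\tau$ if $n\le240$, and of at most $11\varphi$ if
  $m>11n/20$.
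\end{lemma}

\begin{proof}
  The $m$ lightest tours weigh at most $\frac{m}{n-1}\cdot w(E)$.
  By~\eqref{eq:round}, we have $w(E)\le\binom n2\tau$, which proves the first
  bound.

  Let $m>11n/20$, and let $D$ be an $m$-factor of weight $\varphi$. Let $w^+(u)$
  and $w^-(u)$ be the total weights of the arcs of $D$ that leave and enter $u$,
  respectively. For all $u\ne v$, there are at least $2m-n$ vertices $x$ with
  $(u,x),(x,v)\in D$. By the triangle inequality,
  $(2m-n)\,w(u,v)\le w^+(u)+w^-(v)$. Summing over $E$ yields
  $(2m-n)\,w(E)\le2(n-1)\varphi$. Hence, the $m$ lightest tours weigh at most
  $\frac{2m}{2m-n}\cdot\varphi\le11\varphi$.
\end{proof}

All steps are collected in \bt\ (Algorithm~\ref{algo:main}). The lightest
$m$-factor and the optimal tour appear only in its analysis.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Input a feasible instance $G$, $w$, $m$ of \apsp; a tour $T$ of $G$
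\Output $m$ pairwise arc-disjoint tours of $G$
\If{$n\in\{4,6\}$}
  \State return an optimal solution, found by exhaustive search
\EndIf
\If{$n\le240$ or $m>11n/20$}
  \State partition $E$ into $n-1$ tours and return the $m$ lightest
\EndIf
\State choose a set $U$ of $8\lfloor n/8\rfloor$ vertices and form the blocks
       $X_p$ and $Y_q$ along $T_U$
\State compute a selection $B$ of minimum cost and split it into $d$ permutations
\State split $E_\pi$ into eight tours for each of these permutations $\pi$
       (Lemma~\ref{lem:decompose})
\State keep the $m$ lightest of the $8d$ tours
\ForAll{$x\in V\setminus U$}
  \State choose one arc per tour, with distinct tails and distinct heads
         (Lemma~\ref{lem:rainbow})
  \State insert $x$ into each of the chosen arcs
\EndFor
\State return the $m$ tours
\end{algorithmic}
\caption{\bt.}
\label{algo:main}
\end{algorithm}

\begin{theorem}
\label{thm:main}
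  \bt\ runs in polynomial time and returns $m$ pairwise arc-disjoint tours. Their
  total weight is at most
  \[
    \varphi+14\,m\,w(T)+119\,m\tau
  \]
  if $n>240$ and $m\le11n/20$, and at most $\max\{120\,m\tau,\,11\varphi\}$
  otherwise. If $T$ is computed by an $\alpha$-approximation for the ATSP, then
  \bt\ is a $(14\alpha+120)$-approximation for \apsp. In particular, \apsp\ can be
  approximated within a factor of $330$.
\end{theorem}

\begin{proof}
  If $n\in\{4,6\}$, then every solution weighs at most $mn\tau\le120\,m\tau$
  by~\eqref{eq:round}. The other instances that violate~\eqref{eq:main} are
  covered by Theorem~\ref{thm:tillson} and Lemma~\ref{lem:dense}.

  If~\eqref{eq:main} holds, then Lemmas~\ref{lem:decompose} and~\ref{lem:weight}
  yield $m$ arc-disjoint tours of $U$ that weigh at most
  $\varphi+14\,m\,w(T)+112\,m\tau$. At most seven vertices are inserted. By
  Lemma~\ref{lem:rainbow} and~\eqref{eq:insert}, each insertion keeps the tours
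  disjoint and adds at most $m\tau$. Every step takes polynomial time.

  If $w(T)\le\alpha\tau$, then~\eqref{eq:lower} shows that both bounds are at most
  $(14\alpha+120)\cdot\opt$. By Vygen's result~\cite{Vygen}, we can take
  $\alpha=15$.
\end{proof}

\section{Lower Bounds for \apsp}
\label{sec:lower}

\subsection{Inapproximability of \mapsp}
\label{ssec:hard}

Theorem~\ref{thm:main} relies on an algorithm for the ATSP. The following simple
reduction shows that this is unavoidable, however large $m$ is.

\begin{theorem}
\label{thm:hard}
  For every $m\ge1$ and every constant $\rho$, a polynomial-time
  $\rho$-approximation for \mapsp\ yields a polynomial-time $\rho$-approximation
  for the ATSP.
\end{theorem}

\begin{proof}
  Consider an instance of the ATSP with optimum $\tau$. We replace every vertex
  by $2m$ copies. Arcs between copies of the same vertex get weight $0$, and all
  other arcs inherit their weight. The triangle inequality is preserved.

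  By Walecki's construction~\cite{Alspach}, the undirected complete graph on $2m$
  vertices splits into $m$ Hamiltonian paths. All degrees are odd, so each vertex
  is an end of exactly one path. We orient the paths arbitrarily. The $i$th tour
  visits the sets of copies in an optimal order and uses the $i$th path in each
  set. The connecting arcs of different tours have different tails. So the tours
  are arc-disjoint, and their total weight is $m\tau$.

  A $\rho$-approximate solution thus contains a tour of weight at most
  $\rho\tau$. Skipping all but one copy of each vertex gives a tour of the
  original instance that is no heavier.
\end{proof}

In particular, by a result of Karpinski, Lampis, and Schmied~\cite{KLS}, it is
$\mathsf{NP}$-hard for every $m$ to approximate \mapsp\ within any constant below
$75/74$.

\subsection{Remarks on the Relaxations of \apsp}
\label{ssec:remarks}

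Theorem~\ref{thm:main} shows that $\opt=\Theta(\varphi+m\tau)$. Neither term can
be dropped. If $V=\ZZ_n$ and $w(u,v)=(v-u)\bmod n$, then $m\tau=mn$, whereas
$\varphi=mn(m+1)/2$. If $V$ consists of two sets of more than $m$ vertices each,
with weight $0$ inside the sets and weight $1$ between them, then $\varphi=0$,
whereas $m\tau=2m$. The second example also shows that the error term in the
bound $\varphi+O(m\tau)$ has the right order.

Both lower bounds are captured by one linear program. For $S\subseteq V$, let
$\delta^+(S)$ and $\delta^-(S)$ be the sets of arcs that leave and enter $S$,
respectively. Let $\lp$ be the minimum of $\sum_{e\in E}w(e)\xi_e$ over all
$\xi\in[0,1]^E$ with
\begin{align*}
  \xi(\delta^+(\{v\}))=\xi(\delta^-(\{v\}))&=m &&\text{for all } v\in V,\\
  \xi(\delta^+(S))&\ge m &&\text{for all } \emptyset\ne S\subsetneq V.
\end{align*}
Its integral solutions are the $m$-arc-connected $m$-factors. The union of $m$
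arc-disjoint tours is such a factor, so $\lp\le\opt$.

\begin{theorem}
\label{thm:lp}
  For every feasible instance, $m$ arc-disjoint tours of total weight at most
  $2000\cdot\lp$ can be computed in polynomial time. Moreover, for all $m<n$, a
  lightest $m$-arc-connected $m$-factor can be approximated within a factor
  of~$2000$.
\end{theorem}

\begin{proof}
  Without the cut constraints, the linear program is a transportation problem
  with optimum $\varphi$. Thus, $\varphi\le\lp$. If $\xi$ is feasible, then
  $\xi/m$ is feasible for the subtour relaxation of the ATSP. Hence, Vygen's
  algorithm returns a tour $T$ with $m\tau\le m\,w(T)\le15\cdot\lp$. By
  Theorem~\ref{thm:main}, the output of \bt\ weighs at most
  $(1+133\cdot15)\cdot\lp\le2000\cdot\lp$.

  The union of these tours is an $m$-arc-connected $m$-factor, and every such
  factor weighs at least $\lp$. This proves the second statement whenever $m$
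  disjoint tours exist. For $n\in\{4,6\}$, we use exhaustive search.
\end{proof}

\section{Concluding Remarks}
\label{sec:concl}

We have not tried to optimize the constants. The coefficient $14=2\cdot(8-1)$
comes from the size of the blocks, and a version of Lemma~\ref{lem:decompose} for
smaller blocks would reduce it. Theorem~\ref{thm:hard} leaves room for much more.
Can every $\alpha$-approximation for the ATSP be turned into an
$(\alpha+1)$-approximation for \apsp? Is even $\alpha+o(1)$ possible as $m$ grows?

Our algorithm controls only the total weight of the tours. De Berg et
al.~\cite{deBerg} minimize the weight of the heaviest tour instead. We do not know
whether this objective admits a ratio independent of $m$ in directed graphs. A
natural first step is to decide whether there are always $m$ arc-disjoint tours
each of which weighs $O(\varphi/m+\tau)$.

\begin{thebibliography}{99}

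\bibitem{AgeevPyatkin}
A.~A. Ageev and A.~V. Pyatkin.
A 2-approximation algorithm for the metric 2-peripatetic salesman problem.
In \emph{Proc.\ WAOA 2007}, LNCS 4927, pages 103--115. Springer, 2008.

\bibitem{ACH}
R.~Aharoni, P.~Charbit, and D.~Howard.
On a generalization of the Ryser--Brualdi--Stein conjecture.
\emph{J. Graph Theory}, 78(2):143--156, 2015.

\bibitem{Alspach}
B.~Alspach.
The wonderful Walecki construction.
\emph{Bull. Inst. Combin. Appl.}, 52:7--20, 2008.

\bibitem{deBerg}
M.~de Berg, A.~L\'opez Mart\'inez, and F.~Spieksma.
Disjoint tours and the price of diversity.
arXiv:2507.13026, 2025.

\bibitem{Chan}
Y.~H. Chan, W.~S. Fung, L.~C. Lau, and C.~K. Yung.
Degree bounded network design with metric costs.
\emph{SIAM J. Comput.}, 40(4):953--980, 2011.

\bibitem{Cornelissen}
K.~Cornelissen, R.~Hoeksma, B.~Manthey, N.~S. Narayanaswamy, and C.~S. Rahul.
Approximability of connected factors.
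In \emph{Proc.\ WAOA 2013}, LNCS 8447, pages 120--131. Springer, 2014.

\bibitem{DellaCroce}
F.~Della Croce, V.~Th. Paschos, and R.~Wolfler Calvo.
Approximating the metric 2-peripatetic salesman problem.
\emph{Algorithmic Oper. Res.}, 5(1):13--20, 2010.

\bibitem{Duchenne}
\'E.~Duchenne, G.~Laporte, and F.~Semet.
Branch-and-cut algorithms for the undirected $m$-peripatetic salesman problem.
\emph{European J. Oper. Res.}, 162(3):700--712, 2005.

\bibitem{GT}
A.~N. Glebov and S.~G. Toktokhoeva.
A polynomial algorithm with asymptotic ratio $2/3$ for the asymmetric
maximization version of the $m$-PSP.
\emph{J. Appl. Ind. Math.}, 14(3), 2020.

\bibitem{GZS}
A.~N. Glebov, D.~Zh. Zambalaeva, and A.~A. Skretneva.
A $2/3$-approximation algorithm for the maximum asymmetric 2-peripatetic salesman
problem.
\emph{J. Appl. Ind. Math.}, 9(1), 2015.

\bibitem{HY}
M.~Hajiaghayi and C.~Yun.
A common improved bound for asymmetric TSP and path TSP.
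arXiv:2611.18498, 2026.

\bibitem{KLS}
M.~Karpinski, M.~Lampis, and R.~Schmied.
New inapproximability bounds for TSP.
\emph{J. Comput. System Sci.}, 81(8):1665--1677, 2015.

\bibitem{Krarup}
J.~Krarup.
The peripatetic salesman and some related unsolved problems.
In B.~Roy, editor, \emph{Combinatorial Programming: Methods and Applications},
pages 173--178. Reidel, 1975.

\bibitem{Lacaze}
A.~Lacaze-Masmonteil.
Hamiltonian decompositions of the wreath product of hamiltonian decomposable
digraphs.
arXiv:2412.13392, 2024.

\bibitem{Lovasz}
L.~Lov\'asz.
Three short proofs in graph theory.
\emph{J. Combin. Theory Ser. B}, 19(3):269--271, 1975.

\bibitem{Ng}
L.~L. Ng.
Hamiltonian decomposition of lexicographic products of digraphs.
\emph{J. Combin. Theory Ser. B}, 73(2):119--129, 1998.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

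\bibitem{STV}
O.~Svensson, J.~Tarnawski, and L.~A. V\'egh.
A constant-factor approximation algorithm for the asymmetric traveling salesman
problem.
\emph{J. ACM}, 67(6), 2020.

\bibitem{Tillson}
T.~W. Tillson.
A Hamiltonian decomposition of $K^*_{2m}$, $2m\ge8$.
\emph{J. Combin. Theory Ser. B}, 29(1):68--74, 1980.

\bibitem{TraubVygen}
V.~Traub and J.~Vygen.
An improved approximation algorithm for the asymmetric traveling salesman problem.
\emph{SIAM J. Comput.}, 51(1):139--173, 2022.

\bibitem{Vygen}
J.~Vygen.
Better approximation guarantee for asymmetric TSP.
arXiv:2603.14334, 2026.

\end{thebibliography}

\end{document}
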